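\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\w}{\omega}
\newcommand{\Phat}{\widehat{\mathbb P}}
\newcommand{\Ehat}{\widehat{\mathbb E}}
\newcommand{\That}{\widehat T}
\newcommand{\Bhat}{\widehat B}
\newcommand{\Ihat}{\widehat{\mathcal I}}
\newcommand{\Khat}{\widehat{\mathcal K}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
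\newcommand{\hh}{\mathbf h}
\newcommand{\DLR}{\mathrm{DLR}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\sgn}{sgn}

\title[Short proofs for planar directed polymers]{Short Proofs for Rooted Gibbs-DLR Measures and Busemann Cocycles in Planar Directed Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janjigian, Rassoul-Agha, and Sepp\"al\"ainen recently showed that the extremal rooted Gibbs-DLR measures of the directed polymer on $\Z^2$ form a closed and totally ordered set. From this they derived strong existence, strong uniqueness, and $L^1$ continuity of the Busemann process. We give short and elementary proofs of these theorems, under weaker hypotheses.

Closedness follows from a test for extremality that involves only increasing events, and it holds in every environment. Strong existence and uniqueness follow from the triangle inequality on one lattice square, and they hold for all stationary weights. Neither proof uses a coalescence theorem, a martingale, a shape theorem, or a measurable selection.
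\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A planar directed polymer is a random up-right path on $\Z^2$ that favors sites of large weight. Its infinite-volume states with a given starting point, the rooted Gibbs-DLR measures, form a compact convex set that depends on the weights. One would like to describe the extreme points of this set in a fixed environment. One would also like to understand the states that can be chosen in a shift-covariant way. These are encoded by Busemann cocycles. For general weights such cocycles are constructed by weak limits on an enlarged probability space, and the construction does not reveal whether the weights determine them.

Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite{JRS26} made progress on both problems. Their central results are the following.
\begin{enumerate}[label=(\Roman*)]
\item The set of extremal Gibbs-DLR measures with a given root is closed and totally ordered.
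\item A Busemann cocycle with a deterministic tilt is a function of the weights, and there is at most one for each tilt. Hence the Busemann process exists and is unique in the strong sense.
\item At extreme tilts, these cocycles are $L^1$ continuous in the weights, the temperature, and the tilt.
\end{enumerate}
In their paper each of these results rests on the previous one.

We prove (I) and (II) directly and independently of each other, in about a page each, and then deduce (III). The proofs also remove hypotheses. Result (I) holds for every field of real weights. Result (II) needs none of the mixing, higher moment, or nondegeneracy assumptions of \cite{JRS26}. The only outside tools are textbook facts from measure theory and ergodic theory. The paper \cite{JRS26} also relates extremality to coalescence, extends extremal measures to all roots, and shows that cocycles generate extremal measures. We neither use nor reprove those results.

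\subsection{Relation to earlier work}
The statements we prove are due to \cite{JRS26}, apart from the weaker hypotheses and Appendix \ref{app:zero}. There, (I) is proved with weak limits of couplings of countably many paths in a random tree, together with backward martingales and comparison inequalities for partition functions. The proof of (II) uses (I), the extension of extremal measures to all roots, a Licea--Newman \cite{LN} coalescence theorem from \cite{JR20}, and a shift-covariant quantile function on the random set of extremal measures. That last construction descends from \cite{AH,JRS25}.

The ordering in (I) has an earlier source. Gnedin \cite[Section 3]{Gne} studies the same Gibbs measures under the name of measures on weighted Pascal graphs. He shows that the limits of point-to-point measures along infinite paths form a totally ordered compact set. That set contains the extremal measures, so his result gives their total order, though it does not by itself show that they form a closed set. Lemma \ref{lem:mono} and its coupling proof appear in his paper. Lemma \ref{lem:test} is a one-sided form of the classical description of extremal Gibbs measures as limits of finite-volume measures \cite[Chapter 7]{Geo}.

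Our proof of (II) combines two known principles. The first is that two jointly stationary solutions of an $L^1$ contractive dynamics are ordered. Versions of it are due to Liggett \cite{Lig} for exclusion processes, to Chang \cite{Cha} for queues, and to Dunlap, Graham, and Ryzhik \cite{DGR} for the stochastic Burgers equation. Chang's method was used in \cite{JR20b,BFS} to prove uniqueness in law for polymers with i.i.d.\ weights. The second principle, that of Yamada and Watanabe \cite{YW,Kur}, obtains a strong solution by comparing two conditionally independent copies of a weak one. The assembly of the cocycles into a process and the compactness scheme behind (III) follow \cite{JRS26}.

\subsection{Ideas of the proofs}
Let $Q_v$ be the polymer measure from the root to $v$, and let $A$ be an increasing cylinder event. A Gibbs measure $\Pi$ is extremal exactly when the events $\{Q_{X_n}(A)>t\}$ have vanishing $\Pi$-probability for all such $A$ and all $t>\Pi(A)$. By planarity these events are themselves increasing. The test is therefore inherited by any Gibbs measure that is approximated from above by extremal ones, and closedness follows.

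For (II), take the difference of two cocycles on the four edges of a lattice square. On the two edges that leave the lower left corner, the suitably oriented differences have the same sign. Their sum equals the sum on the other two edges. Stationarity then forces equality in the triangle inequality, and so the sign is constant on the lattice. This argument needs no independence or adaptedness. It therefore applies to two conditionally independent copies of any cocycle, and shows that they coincide.

\subsection{Organization}
Section \ref{sec:notation} fixes the setting and Section \ref{sec:results} states the theorems. Results (I), (II), and (III) are proved in Sections \ref{sec:ext}, \ref{sec:strong}, and \ref{sec:L1}. Appendix \ref{app:zero} supplies an alternative to the zero-temperature uniqueness hypothesis that \cite{JRS26} imposes in (III).

\section{Notation and setting}\label{sec:notation}

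\subsection{Paths and orders}
The \emph{level} of $x\in\Z^2$ is $x\cdot(e_1+e_2)$. Paths take steps in $\{e_1,e_2\}$ and are indexed by level. The infinite paths from $x$ form a compact space $\mathbb X_x$ with coordinate process $X$. Probability measures on $\mathbb X_x$ carry the weak topology, which amounts to convergence on cylinder events.

Write $\gamma\preceq\pi$ if $\gamma_n\cdot e_1\le\pi_n\cdot e_1$ for all $n$. Let $\mathcal A_x$ be the class of cylinder events that are increasing for this order. The stochastic order $\Pi\preceq\Pi'$ means that $\Pi(A)\le\Pi'(A)$ for all $A\in\mathcal A_x$. This relation is preserved by weak limits. The class $\mathcal A_x$ is closed under intersections and generates the Borel $\sigma$-algebra, so a probability measure is determined by its values on $\mathcal A_x$.

For $h,h'\in\R^2$, write $h\prec h'$ if $h\cdot e_1<h'\cdot e_1$ and $h\cdot e_2>h'\cdot e_2$. For $B,B'$ in $S=\R^{\Z^2\times\Z^2}$, write $B\prec B'$ if
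\[
B(x,x+e_1)>B'(x,x+e_1)\quad\text{and}\quad B(x,x+e_2)<B'(x,x+e_2)\quad\text{for all }x\in\Z^2.
\]
In both cases $\preceq$ denotes the version with weak inequalities.

\subsection{Probability space hypotheses}
A \emph{stationary space} is a probability space $(\widehat\Omega,\Phat)$ with a measure-preserving action $(\That_z)_{z\in\Z^2}$ and real random variables $\w=(\w_x)_{x\in\Z^2}$ such that $\w_x\circ\That_z=\w_{x+z}$ almost surely. Its invariant $\sigma$-algebra is $\Ihat$. The law of $\w$ on $\Omega=\R^{\Z^2}$ is $\bbP$. With the coordinate shifts $T_z$, the pair $(\Omega,\bbP)$ is the \emph{canonical space}. We also write $T_z$ for the shift $(T_z\phi)(x,y)=\phi(x+z,y+z)$ on $S$. Ergodicity is assumed only where we say so.

\section{Models and main results}\label{sec:results}

\subsection{Rooted Gibbs-DLR measures}
Let $\w\in\Omega$ and $\beta\in(0,\infty)$. A finite path $x_{k:n}$ has energy $W(x_{k:n})=\sum_{j=k}^{n-1}\w_{x_j}$. For $x\le y$ coordinatewise, and $\pi$ ranging over the paths from $x$ to $y$, set
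\[
Z_{x,y}=\sum_\pi e^{\beta W(\pi)},\qquad Q_{x,y}(\pi)=\frac{e^{\beta W(\pi)}}{Z_{x,y}},\qquad F^\beta_{x,y}=\frac1\beta\log Z_{x,y},\qquad F^\infty_{x,y}=\max_\pi W(\pi).
\]
Put $Z_{x,y}=0$ if there is no such path. A probability measure $\Pi$ on $\mathbb X_x$ belongs to $\DLR_x^{\beta,\w}$ if
\begin{equation}\label{eq:DLR}
\Pi(X_{k:n}=x_{k:n})=Q_{x,x_n}(x_{k:n})\,\Pi(X_n=x_n)
\end{equation}
for every finite path $x_{k:n}$ from $x_k=x$. This set is convex and compact. Its set of extreme points is $\ext\DLR_x^{\beta,\w}$.

\begin{theorem}\label{thm:ext}
For every $\w\in\Omega$, $x\in\Z^2$, and $\beta\in(0,\infty)$, the set $\ext\DLR_x^{\beta,\w}$ is closed and is totally ordered by $\preceq$.
\end{theorem}

In \cite[Section 3.2]{JRS26} this is stated for environments in which certain sums of weight differences are unbounded below.

\subsection{Strong existence and uniqueness of cocycles}
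Define
\[
r_\beta(s,t)=-\beta^{-1}\log(e^{-\beta s}+e^{-\beta t})\quad\text{for }\beta<\infty,\qquad r_\infty(s,t)=s\wedge t.
\]
Then $0\le s\wedge t-r_\beta(s,t)\le\beta^{-1}\log2$, and $r$ is jointly continuous on $(0,\infty]\times\R^2$.

\begin{definition}
For $\beta\in(0,\infty]$, the class $\Khat^\beta$ of \emph{shift-covariant $\beta$-recovering $L^1$ cocycles} on a stationary space consists of the fields $B=(B(x,y))_{x,y\in\Z^2}$ of integrable random variables such that, almost surely and for all $x,y,z$,
\begin{gather*}
B(x,y)\circ\That_z=B(x+z,y+z),\qquad B(x,y)+B(y,z)=B(x,z),\\
\w_x=r_\beta\bigl(B(x,x+e_1),B(x,x+e_2)\bigr).
\end{gather*}
The last identity is called \emph{recovery}. On the canonical space this class is denoted by $\cK^\beta$.
\end{definition}

Recovery forces $\w_0$ to be integrable. The \emph{tilt} $\hh(B)\in\R^2$ is given by
\begin{equation}\label{eq:tilt}
-\hh(B)\cdot e_i=\Ehat[B(0,e_i)\mid\Ihat\,]=\lim_{n\to\infty}n^{-2}\sum_{x\in\{1,\dots,n\}^2}B(x,x+e_i)\quad\text{almost surely},
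\end{equation}
where the second equality is the ergodic theorem. Thus the tilt is a fixed Borel function of the field $B$, whatever the underlying space.

\begin{theorem}[Ordering and strong uniqueness]\label{thm:order}
Let $\beta\in(0,\infty)$ and let $B^1,B^2\in\Khat^\beta$ be defined on the same stationary space. Almost surely, exactly one of the following holds:
\begin{enumerate}[label={\rm(\alph*)}]
\item $B^1\prec B^2$ and $\hh(B^1)\prec\hh(B^2)$;
\item $B^2\prec B^1$ and $\hh(B^2)\prec\hh(B^1)$;
\item $B^1=B^2$ and $\hh(B^1)=\hh(B^2)$.
\end{enumerate}
If the space is ergodic, the tilts are deterministic and one alternative has probability one.
\end{theorem}

\begin{theorem}[Strong existence]\label{thm:exist}
Let $\beta\in(0,\infty)$ and let $\Bhat\in\Khat^\beta$ have tilt almost surely equal to a constant $h$. Then $\Bhat=B(\w)$ almost surely, for some $B\in\cK^\beta$ with tilt $h$.
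\end{theorem}

These two theorems contain those of \cite[Section 3.4]{JRS26}.

\subsection{The Busemann process}
Suppose that $\bbP$ is ergodic and $\beta<\infty$. Let $\cH^\beta=\{\hh(B):B\in\cK^\beta\}$. By Theorem \ref{thm:order}, this set is totally ordered by $\prec$, and each $h\in\cH^\beta$ is the tilt of an almost surely unique $B^h\in\cK^\beta$.

\begin{theorem}\label{thm:process}
In this setting the canonical space carries a process $(B^{h-},B^{h+})_{h\in\cH^\beta}$ of $\beta$-recovering cocycles with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item For each $h\in\cH^\beta$, almost surely $B^{h-}=B^{h+}=B^h$.
\item Almost surely, $B^{h-}\preceq B^{h+}\prec B^{h'-}\preceq B^{h'+}$ for all $h\prec h'$.
\item Almost surely, for all $h$, we have $B^{g\pm}\to B^{h-}$ as $g\nearrow h$ and $B^{g\pm}\to B^{h+}$ as $g\searrow h$. If $h$ is isolated from either side in $\cH^\beta$, then $B^{h-}=B^{h+}$.
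\item If $\Bhat\in\Khat^\beta$ on any stationary space with weight law $\bbP$, then almost surely $\hh(\Bhat)\in\cH^\beta$ and $\Bhat=B^{\hh(\Bhat)-}(\w)=B^{\hh(\Bhat)+}(\w)$.
\end{enumerate}
Any process that satisfies {\rm(c)}, and satisfies {\rm(a)} for a dense set of $h$, almost surely equals this one.
\end{theorem}

\subsection{\texorpdfstring{$L^1$}{L1} continuity}
This is the only result whose statement involves the limiting free energy.

\begin{condition}\label{cond:fe}
There is a deterministic, concave, $1$-homogeneous function $\Lambda:\R_{>0}^2\to\R$ such that $n^{-1}F^\beta_{0,nx}\to\Lambda(x)$ almost surely for each $x\in\Z_{>0}^2$.
\end{condition}

The moment and mixing hypotheses of \cite{JRS26} imply this condition by \cite[Theorem 2.7]{JNR}. By homogeneity, the superdifferential of $\Lambda$ at $\xi\in\R^2_{>0}$ is
\[
\partial\Lambda(\xi)=\{m\in\R^2: m\cdot\xi=\Lambda(\xi)\text{ and }m\cdot\zeta\ge\Lambda(\zeta)\text{ for all }\zeta\in\R_{>0}^2\}.
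\]
This is a line segment, possibly a single point. Call $h$ an \emph{extreme tilt} if $-h$ is an endpoint of one of these segments. The endpoints are the one-sided gradients $\nabla\Lambda(\xi\pm)$.

For $B\in\Khat^\infty$, a \emph{$B$-geodesic} is a path with $B(x_j,x_{j+1})=\w_{x_j}$ at each step. Call $B$ \emph{coalescing} if, almost surely, from any two sites there are $B$-geodesics with a common endpoint.

\begin{theorem}\label{thm:L1}
Suppose one stationary space carries, for each $n\in\N\cup\{\infty\}$, shift-covariant weights $\w^n$ and a shift-covariant $L^1$ cocycle $B_n$ that is $\beta_n$-recovering for $\w^n$ and has deterministic tilt $h_n$. Here $\beta_n\in(0,\infty]$. Assume that
\[
\Ehat|\w_0^n-\w_0^\infty|\to0,\qquad\beta_n\to\beta_\infty,\qquad h_n\to h_\infty,
\]
that $(\w^\infty,\beta_\infty)$ satisfies Condition \ref{cond:fe}, and that $h_\infty$ is an extreme tilt for it. If $\beta_\infty=\infty$, assume also one of the following:
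\begin{enumerate}[label={\rm(\roman*)}]
\item on any stationary space whose weights have the law of $\w^\infty$, two elements of $\Khat^\infty$ with tilt $h_\infty$ agree almost surely;
\item $B_\infty$ is coalescing.
\end{enumerate}
Then $\Ehat|B_n(x,y)-B_\infty(x,y)|\to0$ for all $x,y\in\Z^2$.
\end{theorem}

\begin{remark}
The zero-temperature hypothesis of \cite[Section 3.6]{JRS26} implies (i), so this theorem contains the continuity theorem stated there. Alternative (ii) holds when $\w^\infty$ is i.i.d., nondegenerate, and has $p>2$ moments, and $B_\infty$ is forward measurable in the sense of \cite{JRS25}; see \cite[Corollary 4.12]{JRS25}. In that case no unproven uniqueness statement is needed, whatever the laws of the approximating weights.
\end{remark}

\section{Properties of the set of extremal Gibbs-DLR measures}\label{sec:ext}

Fix $\w$ and $\beta$, and translate the root to $0$. Write $\DLR$, $\mathcal A$, and $Q_v$ for $\DLR_0^{\beta,\w}$, $\mathcal A_0$, and $Q_{0,v}$. Whenever a cylinder event $A$ appears together with a level $n$, we take $n$ so large that $X_{0:n}$ determines $A$. Summing \eqref{eq:DLR} over $A$ gives
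\begin{equation}\label{eq:mean}
\mathbf E^\Pi[Q_{X_n}(A)]=\Pi(A)\qquad\text{for }\Pi\in\DLR.
\end{equation}

\begin{lemma}\label{lem:mono}
For $A\in\mathcal A$ and $v\ge0$ on level $n$, $Q_v(A)$ is a nondecreasing function of $v\cdot e_1$.
\end{lemma}

\begin{proof}
Read backward, a path with law $Q_v$ is a Markov chain that steps from $y$ to $y-e_i$ with probability $Z_{0,y-e_i}e^{\beta\w_{y-e_i}}/Z_{0,y}$. This does not depend on $v$. Start two such chains on level $n$, and run them independently until they meet and together afterwards. The difference of their first coordinates changes by at most one per step, so their order is preserved.
\end{proof}

\begin{lemma}\label{lem:test}
A measure $\Pi\in\DLR$ is extremal if and only if
\begin{equation}\label{eq:test}
\lim_{n\to\infty}\Pi\{Q_{X_n}(A)>t\}=0\qquad\text{for all }A\in\mathcal A\text{ and }t>\Pi(A).
\end{equation}
\end{lemma}

\begin{proof}
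Assume \eqref{eq:test}, and let $\Pi=\alpha\Pi'+(1-\alpha)\Pi''$ with $\Pi',\Pi''\in\DLR$ and $0<\alpha<1$. Since $\alpha\Pi'\le\Pi$, equation \eqref{eq:mean} gives
\[
\Pi'(A)\le t+\alpha^{-1}\Pi\{Q_{X_n}(A)>t\}.
\]
Letting $n\to\infty$ and $t\searrow\Pi(A)$ shows that $\Pi'(A)\le\Pi(A)$. Likewise $\Pi''(A)\le\Pi(A)$, so both are equalities. Hence $\Pi'=\Pi''=\Pi$.

Conversely, suppose that for some $A$, $t>\Pi(A)$, and $\varepsilon\in(0,1)$, the event $C_n=\{Q_{X_n}(A)>t\}$ has $\Pi(C_n)\ge\varepsilon$ for infinitely many $n$. As $C_n$ depends only on $X_n$, the law of $X_{0:n}$ under $\Pi(\,\cdot\mid C_n)$ is a mixture of measures $Q_v$ with $Q_v(A)>t$. So $\Pi(\,\cdot\mid C_n)$ satisfies \eqref{eq:DLR} up to level $n$ and gives $A$ mass greater than $t$. A limit point $\Pi'$ along these $n$ therefore satisfies
\[
\Pi'\in\DLR,\qquad\Pi'(A)\ge t>\Pi(A),\qquad\varepsilon\Pi'\le\Pi.
\]
The equations \eqref{eq:DLR} are linear, so $\Pi''=(\Pi-\varepsilon\Pi')/(1-\varepsilon)$ also lies in $\DLR$. Thus $\Pi=\varepsilon\Pi'+(1-\varepsilon)\Pi''$ is not extremal.
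\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
\emph{Total order.} If $\Pi$ is extremal and $A\in\mathcal A$, then \eqref{eq:mean} and \eqref{eq:test} give
\[
\mathbf E^\Pi\bigl|Q_{X_n}(A)-\Pi(A)\bigr|=2\,\mathbf E^\Pi\bigl[(Q_{X_n}(A)-\Pi(A))^+\bigr]\longrightarrow0.
\]
Suppose that extremal measures $\Pi^1,\Pi^2$ and events $A,A'\in\mathcal A$ satisfy $\Pi^1(A)<\Pi^2(A)$ and $\Pi^1(A')>\Pi^2(A')$. For large $n$, choose typical values $u$ and $v$ of $X_n$ under $\Pi^1$ and $\Pi^2$, respectively. By the display, $Q_u(A)<Q_v(A)$ and $Q_u(A')>Q_v(A')$. This contradicts Lemma \ref{lem:mono}.

\emph{Closedness.} Let extremal measures $\Pi^j$ converge to $\Pi$, so that $\Pi\in\DLR$. By the total order we may pass to a monotone subsequence. Exchanging the coordinate axes reverses the order, so we may assume that $\Pi\preceq\Pi^j$ for all $j$. Given $A\in\mathcal A$ and $t>\Pi(A)$, fix $j$ with $\Pi^j(A)<t$. By Lemma \ref{lem:mono}, the event $\{Q_{X_n}(A)>t\}$ belongs to $\mathcal A$. Hence
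\[
\Pi\{Q_{X_n}(A)>t\}\le\Pi^j\{Q_{X_n}(A)>t\}\longrightarrow0\qquad\text{as }n\to\infty,
\]
and $\Pi$ is extremal by Lemma \ref{lem:test}.
\end{proof}

\section{Strong uniqueness and strong existence}\label{sec:strong}

\subsection{Strong uniqueness}
For two cocycles $B^1$ and $B^2$, put
\begin{equation}\label{eq:ab}
a_x=B^1(x,x+e_1)-B^2(x,x+e_1),\qquad b_x=B^2(x,x+e_2)-B^1(x,x+e_2).
\end{equation}
Computing $(B^1-B^2)(x,x+e_1+e_2)$ along the two paths around the square gives $a_x-b_{x+e_1}=a_{x+e_2}-b_x$. That is,
\begin{equation}\label{eq:square}
a_x+b_x=a_{x+e_2}+b_{x+e_1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Both cocycles recover $\w_x$, and $r_\beta$ is strictly increasing in each argument. So $a_x$ and $b_x$ have the same sign $s_x\in\{-1,0,1\}$. By \eqref{eq:square},
\[
|a_x|+|b_x|=|a_{x+e_2}+b_{x+e_1}|\le|a_{x+e_2}|+|b_{x+e_1}|.
\]
The two ends have the same finite expectation by stationarity, so equality holds almost surely. Hence each of $a_{x+e_2}$ and $b_{x+e_1}$ either vanishes or has the sign of their sum, which is $s_x$. In other words,
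\[
s_{x+e_i}\in\{0,s_x\}\qquad\text{for }i\in\{1,2\}.
\]
But $|s_{x+e_i}|$ and $|s_x|$ also have the same expectation, so $s_{x+e_i}=s_x$ almost surely. Thus $s_x$ has a single value $s$ on all of $\Z^2$. The cases $s=1,-1,0$ are $B^1\prec B^2$, $B^2\prec B^1$, and $B^1=B^2$.

The variable $s$ is almost surely shift-invariant. Therefore the conditional expectations
\[
\Ehat[a_0\mid\Ihat\,]=(\hh(B^2)-\hh(B^1))\cdot e_1\quad\text{and}\quad\Ehat[b_0\mid\Ihat\,]=(\hh(B^1)-\hh(B^2))\cdot e_2
\]
also have sign $s$. This gives the order of the tilts. On an ergodic space, $s$ and the tilts are constant.
\end{proof}

\subsection{Strong existence}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\kappa(\w,d\phi)$ be a regular conditional law of $\Bhat\in S$ given $\w$. The law of $(\w,\Bhat)$ is shift-invariant, and conditional laws are almost surely unique. So $\kappa(T_z\w,\cdot\,)=\kappa(\w,\cdot\,)\circ T_z^{-1}$ for $\bbP$-almost every $\w$. It follows that
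\[
\bbP(d\w)\,\kappa(\w,d\phi^1)\,\kappa(\w,d\phi^2)
\]
is a shift-invariant probability measure on $\Omega\times S\times S$. Under it, each pair $(\w,\phi^j)$ has the law of $(\w,\Bhat)$. Hence $\phi^1$ and $\phi^2$ belong to $\Khat^\beta$ on this stationary space, and by \eqref{eq:tilt} both have tilt $h$.

Theorem \ref{thm:order} gives $\phi^1=\phi^2$ almost surely. Two independent samples from a law agree almost surely only if the law is a point mass. So $\kappa(\w,\cdot\,)=\delta_{B(\w)}$ almost surely, for a measurable map $B:\Omega\to S$. This says that $\Bhat=B(\w)$ almost surely. The map $B$ is shift-covariant because $\kappa$ is, and it inherits its other properties from $\Bhat$.
\end{proof}

\subsection{Assembling the process}

\begin{proof}[Proof of Theorem \ref{thm:process}]
Since the cocycles $B^h$ are ordered,
\begin{equation}\label{eq:isom}
\E|B^g(0,e_i)-B^h(0,e_i)|=|(g-h)\cdot e_i|\qquad\text{for }g,h\in\cH^\beta.
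\end{equation}
The class $\cK^\beta$ is closed under $L^1$ limits, so \eqref{eq:isom} shows that $\cH^\beta$ is closed. The map $h\mapsto h\cdot(e_1-e_2)$ identifies $\cH^\beta$, with its order and topology, with a subset of $\R$. Let $\cH_0\subset\cH^\beta$ be countable and dense, and let it contain the countably many points that are isolated from at least one side.

Work on the almost sure event on which the $B^g$, $g\in\cH_0$, are strictly ordered recovering cocycles. Define
\[
B^{h-}=\sup\{B^g:g\in\cH_0,\ g\preceq h\},\qquad B^{h+}=\inf\{B^g:g\in\cH_0,\ g\succeq h\}.
\]
These are monotone limits on each edge. Both index sets contain $h$ in their closure, so the limits are finite and define recovering cocycles. They are jointly Borel in $(\w,h)$.

Part (a) follows from \eqref{eq:isom}. For (b), choose $g,g'\in\cH_0$ with $h\preceq g\prec g'\preceq h'$. Then $B^{h+}\preceq B^g\prec B^{g'}\preceq B^{h'-}$.

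For (c), if $h$ can be approached from the left, then by (b) the left limit of the process at $h$ is $\sup\{B^g:g\in\cH_0,\ g\prec h\}$. This is $B^{h-}$ by definition if $h\notin\cH_0$, and almost surely by \eqref{eq:isom} for each of the countably many $h\in\cH_0$. Right limits are treated in the same way. If $h$ is isolated from one side, then $h\in\cH_0$ and $B^{h-}=B^{h+}$.

For (d), take the ergodic decomposition of the law of $(\w,\Bhat)$. Almost every component has weight law $\bbP$, because $\bbP$ is ergodic. Under almost every component the second coordinate belongs to $\Khat^\beta$ and has constant tilt. By Theorem \ref{thm:exist} and (a), the event in (d) has probability one under these components, and hence under their mixture.

Finally, another process as in the statement almost surely agrees with ours on a countable dense subset of $\cH^\beta$. Such a subset contains every point that is isolated from both sides, and (c) determines the values at all other points.
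\end{proof}

\section{\texorpdfstring{$L^1$}{L1} continuity of the Busemann cocycles}\label{sec:L1}

The next lemma identifies the tilt of a weak limit. It replaces the fuller description of tilts in \cite[Lemma 4.5]{JR20} and \cite{JRS26}, of which only the easy inequality is needed.

\begin{lemma}\label{lem:tilt}
Let $\beta\in(0,\infty]$, assume Condition \ref{cond:fe}, and let $h$ be an extreme tilt. If $B\in\Khat^\beta$ satisfies $\Ehat[B(0,e_i)]\le-h\cdot e_i$ for both $i$, then $\hh(B)=h$ almost surely.
\end{lemma}

\begin{proof}
First, $F^\beta_{0,x}\le B(0,x)$ for $x\ge0$. For $\beta=\infty$ this follows from $\w_y\le B(y,y+e_i)$. For $\beta<\infty$, recovery makes $e^{\beta\w_y-\beta B(y,y+e_i)}$ the transition probabilities of a Markov chain, and $Z_{0,x}e^{-\beta B(0,x)}$ is the probability that this chain, started at $0$, visits $x$.

Put $m=-\hh(B)$ and let $x\in\Z^2_{>0}$. By Birkhoff's theorem, $n^{-1}B(0,nx)$ converges almost surely and in $L^1$. The limit is at least $\Lambda(x)$, and its conditional expectation given $\Ihat$ is $m\cdot x$. So $m\cdot x\ge\Lambda(x)$ almost surely. By homogeneity and continuity, almost surely $m\cdot\zeta\ge\Lambda(\zeta)$ for all $\zeta\in\R^2_{>0}$.

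Let $-h$ be an endpoint of $\partial\Lambda(\xi)$. Then
\[
\Lambda(\xi)\le\Ehat[m]\cdot\xi\le-h\cdot\xi=\Lambda(\xi).
\]
Equality on the left gives $m\in\partial\Lambda(\xi)$ almost surely. Equality in the middle gives $\Ehat[m]=-h$, because $\xi$ has positive coordinates. A random point of a segment whose mean is an endpoint equals that endpoint almost surely.
\end{proof}

\begin{remark}
Under the hypotheses of \cite{JRS26}, \cite[Theorem 4.5]{GJR} provides for each extreme tilt $h$ a cocycle $\Bhat\in\Khat^\beta$, on some stationary space, with $\Ehat[\hh(\Bhat)]=h$. For $\beta<\infty$, Lemma \ref{lem:tilt} and Theorem \ref{thm:exist} then show that $\cH^\beta$ contains all extreme tilts.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
By recovery, $Y_n^i=B_n(0,e_i)-\w_0^n$ is nonnegative. By hypothesis, $\Ehat[Y_n^i]\to\Ehat[Y_\infty^i]$. It follows from shift covariance and the cocycle property that each $B_n(x,y)$ is bounded in $L^1$. So the laws of $(\w^n,B_n,B_\infty)$ on $\Omega\times S\times S$ are tight.

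Let $(\w,B',B)$ be the coordinates under a subsequential limit law, with expectation $\mathbf E$. This law is shift-invariant. Since $\w^n\to\w^\infty$ in probability, $(\w,B)$ has the law of $(\w^\infty,B_\infty)$. By continuity of $r$, the field $B'$ is a cocycle that is $\beta_\infty$-recovering for $\w$. Fatou's lemma gives
\[
0\le\mathbf E[B'(0,e_i)-\w_0]\le\Ehat[Y^i_\infty].
\]
Thus $B'$ is integrable and $\mathbf E[B'(0,e_i)]\le-h_\infty\cdot e_i$. By Lemma \ref{lem:tilt}, $B'$ has the same tilt $h_\infty$ as $B$. Therefore $B'=B$ almost surely. This is Theorem \ref{thm:order} if $\beta_\infty<\infty$. If $\beta_\infty=\infty$, it is assumption (i), or Proposition \ref{prop:zero} under assumption (ii).

The subsequential limit was arbitrary, so $Y_n^i-Y^i_\infty\to0$ in probability. Since $(Y^i_\infty-Y^i_n)^+\le Y^i_\infty$, dominated convergence gives
\[
\Ehat|Y_n^i-Y_\infty^i|=2\,\Ehat[(Y_\infty^i-Y_n^i)^+]+\Ehat[Y_n^i-Y_\infty^i]\longrightarrow0.
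\]
Hence $B_n(0,e_i)\to B_\infty(0,e_i)$ in $L^1$. Shift covariance and the cocycle property extend this to all $x,y$.
\end{proof}

\appendix
\section{Uniqueness at zero temperature}\label{app:zero}

This appendix is used only for alternative (ii) of Theorem \ref{thm:L1}. At zero temperature one of $a_x$ and $b_x$ can vanish without the other, so the proof of Theorem \ref{thm:order} does not apply. The standard path-crossing argument (see \cite{AW}) takes its place. The uniqueness theorem of \cite{JRS25} asks that both cocycles be coalescing. Here only one has to be.

\begin{proposition}\label{prop:zero}
Let $B^1,B^2\in\Khat^\infty$ have almost surely equal tilts. If $B^2$ is coalescing, then $B^1=B^2$ almost surely.
\end{proposition}

\begin{proof}
Put $f(x)=B^1(x,0)-B^2(x,0)$, so that $f(x)-f(y)=B^1(x,y)-B^2(x,y)$. By recovery, $f$ is nondecreasing along $B^1$-geodesics and nonincreasing along $B^2$-geodesics. Recovery also gives $a_xb_x\ge0$, in the notation \eqref{eq:ab}.

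Let $u,w,v$ lie on one level with $u\cdot e_1<w\cdot e_1<v\cdot e_1$. Take $B^2$-geodesics from $u$ and $v$ with a common endpoint. An infinite $B^1$-geodesic from $w$ exists by recovery, and it must meet one of them. Hence $f(w)\le\max\{f(u),f(v)\}$. So, moving along a level in direction $e_1-e_2$, a strict increase of $f$ is never followed later by a strict decrease.

The increments $f(x+e_1)-f(x+e_2)=-(a_x+b_x)$ form a stationary sequence along each level. By Poincar\'e recurrence, if one of them is negative, then negative increments occur arbitrarily far in direction $e_1-e_2$. Thus, almost surely, no level has increments of both signs. Since $a_xb_x\ge0$, on each level either all $a_x,b_x$ are nonnegative or all are nonpositive.

By \eqref{eq:square}, each of these two alternatives passes from a level to the level below. One of them holds on arbitrarily high levels, and therefore on all of $\Z^2$. That is, $B^1\preceq B^2$ or $B^2\preceq B^1$. Both events are invariant, and $\Ehat[a_0\mid\Ihat\,]=\Ehat[b_0\mid\Ihat\,]=0$ because the tilts agree. So $a_0=b_0=0$ almost surely, and $B^1=B^2$ by shift covariance and the cocycle property.
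\end{proof}

\end{document}
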